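\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hd}{\lfloor d/2\rfloor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\val}{val}

\title{Detecting intersections between convex polyhedra\\ in nearly linear space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a convex polyhedron in $\R^d$, for constant $d$, with $|P|$ faces, $f$ facets and $N$ flags. If $P$ is simplicial or simple, then $N=\Theta(|P|)$. Barba and Langerman showed how to store each polyhedron in $O(|P|^{\hd+\eps})$ space so that any two of them, translated and rotated, can be tested for intersection in logarithmic time.

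We lower the exponent from $\hd$ to $1$ in two settings. If the vertices have polynomially bounded integer coordinates, then $O(N^{1+\eps})$ space suffices for the same logarithmic query time, in every constant dimension. For arbitrary real coordinates, $O(N^{1+\eps})$ space suffices for polylogarithmic query time.

We also obtain logarithmic query time for arbitrary real coordinates with $O(f^{\hd+\eps})$ space. All three structures are exact and deterministic. They return a closest pair of points of two polyhedra, or a common point of any constant number of them.
\end{abstract}

\section{Introduction}

When the same convex objects are tested for collision many times, it pays to preprocess them. Each object should be preprocessed on its own, without knowing which objects it will meet or in what position. The problem is then to make the test fast while keeping the representation small.

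In this paper a \emph{polyhedron} is a bounded convex polyhedron with nonempty interior in $\R^d$, where $d\ge2$ is a constant. It is given by its vertices and its face lattice. We write $|P|$ for the number of faces of $P$, $f$ for the number of facets, and $N$ for the number of \emph{flags}, that is, maximal chains of faces. Equivalently, $N$ is the number of $d$-simplices in the barycentric subdivision of $P$. If the vertices or the facets are in general position, then $N=\Theta(|P|)$. In all cases $\log N=\Theta(\log|P|)$ and $N=O(f^{\hd})$~\cite{BE}.

Chazelle and Dobkin~\cite{CD} introduced the problem and solved it in logarithmic time in the plane. For $d=3$ and total complexity $n$, their query time of $O(\log^3 n)$ was lowered to $O(\log^2 n)$ by Dobkin and Kirkpatrick~\cite{DK83}, who later computed the distance within the same time using linear space~\cite{DK90}. Eppstein~\cite{Epp} extended these methods to linear programming over several preprocessed polyhedra in $\R^3$.

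Barba and Langerman~\cite{BL} reached the optimal query time $O(\log|P|+\log|Q|)$ in every constant dimension. They use linear space for $d=3$ and $O(|P|^{\hd+\eps})$ space in general. In higher dimensions their algorithm decides whether $P$ and $Q$ meet, but finds neither a common point nor a separating hyperplane. We know of no later improvement for exact queries. Approximate queries were studied by Arya, da Fonseca and Mount~\cite{AFM18}.

The exponent $\hd$ already appears in the known solutions for testing whether a point lies in $P$. Those with logarithmic query time use about $f^{\hd}$ space~\cite{Cla88,MS}, and those with nearly linear space have query time about $f^{1-1/\hd}$~\cite{Mat92}. Linear programming queries have similar bounds, up to polylogarithmic factors in the query time~\cite{Mat93,Chan,Ramos}. These bounds do not improve when $P$ has few faces, because a sample of its facets may define a far more complex polyhedron. For $d=4$ one can test a point in $O(\log^2N)$ time and nearly linear space by spatial point location~\cite{PT}. We know of no such result for $d\ge5$, even for this special case.

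In this paper we show that space nearly linear in $N$ is enough in every constant dimension. A \emph{query} names a constant number $k$ of preprocessed polyhedra and an invertible affine map, with arbitrary real coefficients, for each. It asks for a point common to the $k$ images, or a report that there is none. For $k=2$ it may instead ask for a closest pair of points of the two images. If the images are disjoint, the bisector of this pair separates them. The bounds are as follows, where $n$ is the total number of faces of the queried polyhedra and $\eps>0$ is any constant.

\begin{center}
\begin{tabular}{llll}
 & Vertex coordinates & Space & Query time\\ \hline
\cite{BL} ($k=2$, decision) & real & $O(|P|^{\hd+\eps})$ & $O(\log n)$\\
Theorem~\ref{thm:facets} & real & $O(f^{\hd+\eps})$ & $O(\log n)$\\
Theorem~\ref{thm:spread} & integers bounded by $|P|^{O(1)}$ & $O(N^{1+\eps})$ & $O(\log n)$\\
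Theorem~\ref{thm:real} & real & $O(N^{1+\eps})$ & $\log^{O(1)}n$
\end{tabular}
\end{center}

Theorem~\ref{thm:facets} contains the higher-dimensional theorem of~\cite{BL} and serves as a warm-up. The other two are our main results. Theorem~\ref{thm:spread} holds more generally for real polyhedra of polynomial \emph{spread}, a parameter defined in Section~\ref{sec:spread}. This class includes the regular polygons, for which point queries already need logarithmic time in the algebraic decision tree model (see~\cite{BL}). We do not obtain nearly linear space and logarithmic time together when the spread is unrestricted.

We work in the real RAM. Hidden constants, including the exponent of the logarithm in Theorem~\ref{thm:real}, may depend on $d$, $k$ and $\eps$. The symbol $c_d$ stands for a constant that depends on $d$ alone and may change between occurrences.

\subsection{Outline}

Section~\ref{sec:programs} writes a query as a convex program whose constraints are the facets. Our algorithms solve a sequence of relaxations of this program and return the solution of largest value. Section~\ref{sec:tables} does this in logarithmic time with a structure of large polynomial size, which we can afford for small sets of facets. Section~\ref{sec:hierarchies} links such small sets into a hierarchy of constant height.

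Section~\ref{sec:spread} builds a hierarchy with few nodes. A node stands for the facets that pass close to some point of $P$. This point lies in a simplex of a triangulation of $P$, and its distance to any facet hyperplane is a combination, without cancellation, of the distances of the vertices of that simplex. We may therefore round the coefficients to within a factor of two. Only polylogarithmically many nodes per simplex remain.

Section~\ref{sec:real} uses no rounding. It cuts the polar of $P$ by parallel hyperplanes, one coordinate at a time. A simplex that has no vertex between two cuts need not be stored at any cut between them, since that part of the simplex lies in the convex hull of the two cuts. Optimizing over this convex hull is again a query on a constant number of polyhedra, which we answer recursively.

\section{Queries as convex programs}\label{sec:programs}

Let $D=d+1$. A \emph{constraint} is a vector $w\in\R^D$. A vector $y\in\R^D$ \emph{satisfies} $w$ if $\ip yw\ge0$ and \emph{violates} it otherwise. For a polyhedron $P$, let $W=W(P)$ contain one constraint per facet, so that $p\in P$ if and only if $(1,p)$ satisfies all of $W$. The vectors that satisfy $W$ form the cone generated by $V=\{(1,p):p\text{ is a vertex of }P\}$.

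A \emph{program} consists of a feasible set in $\R^e$, defined by finitely many non-strict linear inequalities, and an \emph{objective}. The objective is a sequence of linear maps $B_1,\dots,B_j$ whose kernels meet only in the origin. The \emph{value} of a point $x$ is
\[
\val(x)=(\|B_1x\|^2,\dots,\|B_jx\|^2),
\]
and values are compared lexicographically. Both $e$ and $j$ will always be constants.

A feasible program has a unique point of least value, its \emph{optimum}. Indeed, minimizing the first entry determines $B_1x$, minimizing the second then determines $B_2x$, and so on. To \emph{solve} a program is to find its optimum or to report that it is infeasible. With $O(1)$ inequalities this takes $O(1)$ time, by trying every set of tight inequalities. A \emph{relaxation} of a program has the same objective and a feasible set that contains the original one.

A \emph{placement} is an affine map $\pi:\R^e\to\R^D$. Under a placement, $x$ satisfies $w$ if $\pi(x)$ does. Suppose that a query moves $P_i$ by the map $M_i$. To find a common point, take $e=d$ and $B_1x=x$, and impose $W(P_i)$ under the placement $x\mapsto(1,M_i^{-1}x)$. To find a closest pair, take $e=2d$, $x=(p_1,p_2)$, $B_1x=p_1-p_2$ and $B_2x=p_1$, and use the placements $x\mapsto(1,M_i^{-1}p_i)$. Thus every query is a program with $e+1\le\beta$, where $\beta=2d+1$.

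\begin{lemma}\label{lem:best}
Let $x_1,\dots,x_T$ be the optima of some relaxations of a program in $\R^e$. If a convex combination of them is feasible for the program, then any $x_t$ of largest value is its optimum. Such a combination exists if each inequality of the program is violated by fewer than $T/(e+1)$ of the points.
\end{lemma}
\begin{proof}
A convex combination of points has value at most the largest of their values. It suffices to check this for two distinct points with $\val(x)\le\val(x')$. Let $i$ be the first index with $B_ix\ne B_ix'$. Then $\|B_ix\|\le\|B_ix'\|$. On the open segment $xx'$ the earlier entries of the value are constant, and the $i$-th is smaller than $\|B_ix'\|^2$.

Let $\bar x$ be a feasible convex combination and $x^*$ the optimum. Then $\val(x^*)\le\val(\bar x)\le\val(x_t)\le\val(x^*)$. Since $x^*$ is feasible for the relaxation whose unique optimum is $x_t$, we get $x_t=x^*$.

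For the last claim, let $\bar x$ be a centerpoint of the multiset $\{x_1,\dots,x_T\}$. This is a convex combination such that every closed halfspace containing it contains at least $T/(e+1)$ of the points. An inequality violated by $\bar x$ would be violated by that many points.
\end{proof}

For a finite set $R$ of constraints, let $L(R)$ be the cone of vectors that satisfy $R$. We use three known results.

\begin{enumerate}
\item[$F1.$] Given a multiset of $m\ge1$ constraints and $r\ge2$, one can compute in $O(mr^{c_d})$ time a nonempty subset $R$ of size $O(r\log r)$ such that each vector of $L(R)$ violates at most $m/r$ of the constraints~\cite{Mat95}. We call $R$ a \emph{$(1/r)$-net}.
\item[$F2.$] If $|R|=\rho\ge1$, then $L(R)$ is generated by a set $G(R)$ of $O(\rho^{\hd})$ vectors. This is the Upper Bound Theorem~\cite{McM}, with at most $2D$ more vectors if the cone contains a line. The set $G(R)$ can be computed in $O(\rho^{c_d})$ time.
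\item[$F3.$] An arrangement of $m\ge2$ hyperplanes in $\R^D$ can be preprocessed in $O(m^{c_d})$ time and space so that the face containing a given point is found in $O(\log m)$ time~\cite{DL,Chazelle}.
\end{enumerate}

By Carath\'eodory's theorem, each $y\in L(R)$ is a nonnegative combination of at most $D$ linearly independent members of $G(R)$. Any constraint violated by $y$ is violated by one of these generators.

\section{Small sets of constraints}\label{sec:tables}

We first show that logarithmic query time is possible with polynomial space. The method is Clarkson's reweighting algorithm~\cite{Cla95}, with each set keeping its own weights as in distributed versions of that algorithm~\cite{DPSV}. We replace the set of violated constraints by one of a constant number of supersets; Braverman et al.~\cite{BKMS} use the same device to save communication. All possible runs can then be computed in advance.

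\begin{lemma}\label{lem:table}
A set of $m\ge1$ constraints can be preprocessed into a \emph{table} in $O(m^{c_d})$ time and space, with the following property. Given any constant number of tables, each with a placement defined on $\R^e$ for some $e\le2d$, and given an objective, we can solve the resulting program in $O(\log 2m^*)$ time. Here $m^*$ is the size of the largest set.
\end{lemma}
\begin{proof}
The table is a tree of depth $h=\lceil4\beta\log_2(2m)\rceil$. Each node assigns integer weights to the constraints, all equal to one at the root. It stores a $1/(8D\beta)$-net $R$ of the corresponding multiset, together with $G(R)$. Both have constant size. A node of depth less than $h$ has one child for each set of at most $D$ generators. In that child, we double the weight of every constraint violated by at least one of these generators.

From a node to a child, the total weight grows by a factor of at most $1+1/(8\beta)\le2^{1/(4\beta)}$. It therefore never exceeds $m2^{h/(4\beta)}=O(m^2)$. The degree of the tree is bounded in terms of $d$, so the tree is built in $O(m^{c_d})$ time. Along a path from the root, the number of times that one weight is doubled is at most
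\[
\log_2m+\frac h{4\beta}<\frac h{2\beta}.
\]

The query runs for $T$ rounds, where $T$ is the largest depth of the given tables. It keeps a current node in each table, initially the root. In a round, we solve the relaxation given by the nets of the current nodes. If it is infeasible, so is the program. Otherwise let $x$ be its optimum. In each table, with placement $\pi$, we find at most $D$ generators whose cone contains $\pi(x)$ and move to the corresponding child. On reaching depth $h$ we go back to the root. A round takes $O(1)$ time.

Each constraint violated by $x$ has its weight doubled in that round. A table of depth $h$ is traversed at most $\lceil T/h\rceil\le2T/h$ times. Hence each constraint is violated in fewer than $T/\beta$ rounds, and Lemma~\ref{lem:best} gives the optimum.
\end{proof}

\section{Hierarchies of constant height}\label{sec:hierarchies}

A \emph{hierarchy} for $P$ is a rooted directed acyclic graph in which each node $\nu$ has a \emph{list} $X_\nu\subseteq W$ and a nonempty \emph{sample} $R_\nu\subseteq W$. We require two properties.

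\begin{enumerate}
\item[$H1.$] The list of the root is $W$.
\item[$H2.$] For each $y\in G(R_\nu)$ that violates a member of $X_\nu$, there is an arc from $\nu$, associated with $y$. It leads to a node whose list contains every member of $X_\nu$ violated by $y$.
\end{enumerate}

The lists need not shrink along the arcs. The \emph{height} of a node is the number of arcs on a longest path starting at it, and the height of the hierarchy is that of its root. The \emph{width} of the hierarchy is the largest size of a sample.

\subsection*{Preprocessing}

Let $\rho$ be the width. At each node we store a table for $R_\nu$, the set $G(R_\nu)$, and the arcs. The lists are not stored.

The cone $L(R_\nu)$ contains $V$, so it has full dimension. It is thus covered by the cones spanned by $D$ linearly independent generators. We apply $F3$ to the hyperplanes bounding these cones, and record for each face inside $L(R_\nu)$ one cone that contains it. Given $y\in L(R_\nu)$, we can now find $D$ generators whose cone contains $y$ in $O(\log2\rho)$ time. Altogether a node takes $O(\rho^{c_d})$ time and space.

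\subsection*{The algorithm}

Suppose that the $k$ polyhedra of a query have hierarchies of height at most a constant $h$ and width at most $\rho$. We maintain a growing set of \emph{active} nodes, initially the $k$ roots, and run $T=\beta h+1$ rounds.

In a round, we use Lemma~\ref{lem:table} to solve the relaxation given by the samples of all active nodes. If it is infeasible, we stop. Otherwise let $x$ be its optimum. For each node $\nu$ that was active at the start of the round, $\pi(x)$ lies in $L(R_\nu)$, where $\pi$ is the placement of its polyhedron. We find $D$ generators whose cone contains $\pi(x)$ and activate the heads of the arcs associated with them. After the last round we return the computed point of largest value.

\begin{lemma}\label{lem:hierarchy}
This algorithm answers the query in $O(\log2\rho)$ time.
\end{lemma}
\begin{proof}
At most $k(D+1)^T=O(1)$ nodes become active, which gives the running time.

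Fix a constraint $w$ of one of the polyhedra. Among the active nodes whose lists contain $w$, let $\nu$ have least height. Such a node exists by $H1$. If the point of the current round violates $w$, then so does one of the generators found at $\nu$. By $H2$ we then activate a node of smaller height whose list contains $w$. So $w$ is violated in at most $h<T/\beta$ rounds, and Lemma~\ref{lem:best} applies.
\end{proof}

\subsection*{A first hierarchy}

The sampling tree of Clarkson~\cite{Cla88} is a hierarchy. Fix an integer $t\ge1$ and let $r=\lceil f^{1/t}\rceil$. At each node, let $R_\nu$ be a $(1/r)$-net of $X_\nu$. For each generator that violates a member of $X_\nu$, create a child whose list consists of the violated members.

A list at depth $i$ has size at most $f/r^i$, so the height is at most $t$. By $F2$ there are $O((r\log r)^{i\hd})$ nodes at depth $i$. As $r^t=O(f)$, both the number of nodes and the total size of the lists are $f^{\hd}\log^{O(1)}f$. The space and the construction time exceed this by a factor $O(r^{c_d})$. Taking $t$ large gives our first bound.

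\begin{theorem}\label{thm:facets}
For every $\eps>0$, a polyhedron in $\R^d$ with $f$ facets can be preprocessed in $O(f^{\hd+\eps})$ time and space. A query on independently preprocessed polyhedra $P_1,\dots,P_k$ is then answered in $O(\sum_i\log|P_i|)$ time.
\end{theorem}

\section{Detecting intersections under bounded spread}\label{sec:spread}

For each facet of $P$, consider the distances from its hyperplane to the vertices not on it, and divide the largest by the smallest. The \emph{spread} $\Phi$ of $P$ is the largest of these ratios, or $2$ if they are all smaller. It is invariant under affine maps.

If the vertices have integer coordinates of absolute value at most $U$, then
\begin{equation}\label{eq:integer}
\Phi\le d!\,(2U)^d.
\end{equation}
Indeed, let $p_1,\dots,p_d$ be affinely independent vertices of a facet. The distance from a vertex $q$ to its hyperplane is proportional to $|\det(p_1-q,\dots,p_d-q)|$, an integer that is at most $d!\,(2U)^d$.

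In this section we build a hierarchy with $O(N\log^D\Phi)$ nodes. It is related to the structures for approximate membership based on Macbeath regions and the Hilbert metric~\cite{AFM17,AM}. The count of nodes is a discrete analogue of a theorem of Vernicos and Walsh~\cite{VW}, who bound the volume of a ball in the Hilbert geometry of a polyhedron by its number of flags times a polynomial in the radius. Our proofs do not rely on these results.

\subsection*{Labels}

Scale each $w\in W$ so that $\max_{g\in V}\ip gw=1$. Then
\begin{equation}\label{eq:gap}
\ip gw\in\{0\}\cup[1/\Phi,1]\qquad\text{for all }g\in V,\ w\in W.
\end{equation}
Triangulate $P$ by ordering its vertices and, recursively, joining the first vertex of each face to the triangulated facets of that face that avoid it. By induction on the dimension there are at most $N$ simplices. We regard a simplex as a tuple $(g_1,\dots,g_D)$ of members of $V$. Every vector that satisfies $W$ is a nonnegative combination of the members of some simplex.

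Let $u$ be the average of the members of one fixed simplex. No facet contains them all, so $1/(D\Phi)\le\ip uw\le1$ for all $w\in W$.

Let $\Gamma$ consist of $0$, $\infty$, and those numbers $2^i/(D^2\Phi)$, for $i=0,1,2,\dots$, that are at most $\Phi$. A \emph{label} $\nu$ is a simplex $(g_1,\dots,g_D)$ together with coefficients $\lambda_1,\dots,\lambda_D\in\Gamma$. There are $O(N\log^D\Phi)$ labels. For each of them define
\begin{align*}
a_\nu&=\sum_{j:\lambda_j<\infty}\lambda_jg_j,
& W_\nu&=\{w\in W:\ip{g_j}w=0\text{ whenever }\lambda_j=\infty\},\\
b_\nu&=a_\nu+u,
& X_\nu&=\{w\in W_\nu:\ip{a_\nu}w\le1\}.
\end{align*}
We have $\ip{b_\nu}w\le2$ for $w\in X_\nu$, and
\begin{equation}\label{eq:range}
1/(D\Phi)\le\ip{b_\nu}w\le2D\Phi\qquad\text{for all }w\in W.
\end{equation}

The next lemma rounds a vector to a label.

\begin{lemma}\label{lem:round}
Let $\nu$ be a label and let $z\in\R^D$ satisfy $W_\nu$. In $O(N+\log\Phi)$ time we can find a label $\mu$ such that
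\begin{enumerate}
\item[(1)] $W_\mu\subseteq W_\nu$;
\item[(2)] every $w\in W_\nu$ with $\ip zw\le1$ belongs to $X_\mu$;
\item[(3)] $\ip{b_\mu}w\ge\ip zw/2$ for every $w\in W_\mu$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $g$ be the sum of the members of the simplex of $\nu$ that have an infinite coefficient. Then $\ip gw$ is zero on $W_\nu$ and positive on $W\setminus W_\nu$. Adding a large multiple of $g$ to $z$, we get a vector $z'$ with $\ip{z'}w=\ip zw$ on $W_\nu$ and $\ip{z'}w>D\Phi$ on $W\setminus W_\nu$.

This vector satisfies $W$. By scanning the triangulation, write $z'=\sum_j\kappa_jg'_j$ for a simplex $(g'_1,\dots,g'_D)$ and numbers $\kappa_j\ge0$. Set $\lambda'_j=\infty$ if $\kappa_j>\Phi$. Otherwise, let $\lambda'_j$ be the largest member of $\Gamma$ that is at most $\kappa_j$, so that
\[
\lambda'_j\le\kappa_j\le2\lambda'_j+1/(D^2\Phi).
\]
This defines $\mu$.

If $w\in W_\mu$, then only the terms with $\kappa_j\le\Phi$ contribute to $\ip{z'}w$. Thus $\ip{z'}w\le D\Phi$, which proves (1). For the same reason
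\[
\ip zw=\ip{z'}w\le2\ip{a_\mu}w+1/(D\Phi)\le2\ip{b_\mu}w,
\]
which is (3).

Finally, let $w\in W_\nu$ with $\ip zw\le1$. If $\kappa_j>\Phi$, then $\ip{g'_j}w<1/\Phi$, so $\ip{g'_j}w=0$ by~\eqref{eq:gap}. Hence $w\in W_\mu$. Also $\ip{a_\mu}w\le\ip{z'}w\le1$, and (2) follows.
\end{proof}

The samples come from a standard grid construction for approximating the extent of a point set (see~\cite{AHV}). We prove the form that we need.

\begin{lemma}\label{lem:grid}
Let $Z\subset\R^D$ be finite and nonempty, and let $0<\eta<1$. In $O(|Z|\eta^{-D})$ time we can find a nonempty $R\subseteq Z$ of size $O(\eta^{-D})$ such that every $y\in L(R)$ has
\[
\min_{z\in Z}\ip yz\ge-\eta\max_{z\in Z}|\ip yz|.
\]
\end{lemma}
\begin{proof}
Choose a basis $z_1,z_2,\dots$ of $\lin Z$ from $Z$, each time taking a vector farthest from the span of the previous ones. Let $o_i$ be the component of $z_i$ orthogonal to that span. By this choice, all members of $Z$ have coordinates in $[-1,1]$ in the orthogonal basis $o_1,o_2,\dots$. Lay a grid of side $\eta2^{-D}$ on these coordinates, and let $R$ contain one member of $Z$ from each occupied cell.

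Let $M=\max_{z\in Z}|\ip yz|$. The vector $z_i-o_i$ is a combination of $o_1,\dots,o_{i-1}$ with coefficients in $[-1,1]$, so $|\ip y{o_i}|\le2^{i-1}M$ by induction. If $z'\in R$ lies in the cell of $z$, it follows that $|\ip y{z-z'}|\le\eta M$. Since $\ip y{z'}\ge0$, the lemma follows.
\end{proof}

\subsection*{Preprocessing}

Fix $0<\delta<1$ and let $\eta=1/(D8^D\Phi^\delta)$. The nodes of the hierarchy are labels, and the list of $\nu$ is $X_\nu$. The root is a label with all coefficients zero, so $H1$ holds. We process each label reachable from the root once, as follows.

Apply Lemma~\ref{lem:grid} to $Z_\nu=\{w/\ip{b_\nu}w:w\in W_\nu\}$, and let $R_\nu\subseteq W_\nu$ consist of the constraints whose multiples are selected. Consider a generator $y\in G(R_\nu)$ that violates a member of $X_\nu$. Scale $y$ by a positive factor so that the maximum of $|\ip y\cdot|$ on $Z_\nu$ is $1/\eta$. By the lemma,
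\begin{equation}\label{eq:below}
\ip yw\ge-\ip{b_\nu}w\qquad\text{for all }w\in W_\nu.
\end{equation}
As $1/\eta>1$, the maximum is attained with a positive sign. That is,
\begin{equation}\label{eq:above}
\ip y{w^+}=\ip{b_\nu}{w^+}/\eta\qquad\text{for some }w^+\in W_\nu.
\end{equation}

Let $z=(y+2b_\nu)/4$. By~\eqref{eq:below} we have $\ip zw\ge\ip{b_\nu}w/4>0$ on $W_\nu$. The arc associated with $y$ leads to the label $\mu$ that Lemma~\ref{lem:round} gives for $\nu$ and $z$.

If $y$ violates $w\in X_\nu$, then $\ip zw<\ip{b_\nu}w/2\le1$, and so $w\in X_\mu$. This proves $H2$. It also shows that $W_\mu$ is nonempty, so the construction can continue at $\mu$.

\subsection*{Analysis of the hierarchy}

\begin{lemma}\label{lem:height}
Every directed path in this graph has $O(1/\delta)$ arcs. In particular, the graph is acyclic.
\end{lemma}
\begin{proof}
Consider an arc from $\nu$ to $\mu$. We know that $W_\mu\subseteq W_\nu$, and each of these sets is the intersection of $W$ with a linear subspace. If they differ, then $\dim\lin W_\mu<\dim\lin W_\nu$. This happens at most $D$ times along a path.

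Suppose now that $W_\mu=W_\nu$. For each label define
\[
\Delta_\nu=\{v\in\cone W_\nu:\ip{b_\nu}v\le1\}=\conv(\{0\}\cup Z_\nu).
\]
Both $\Delta_\nu$ and $\Delta_\mu$ are convex bodies in $\lin W_\nu$, and we measure volumes in this space. We claim that
\begin{equation}\label{eq:volume}
\vol\Delta_\mu\le\Phi^{-\delta}\vol\Delta_\nu.
\end{equation}

By Lemma~\ref{lem:round}(3), $\ip{b_\mu}w\ge\ip zw/2\ge\ip{b_\nu}w/8$ on $W_\nu$. Therefore $\Delta_\mu\subseteq8\Delta_\nu$. The body $8\Delta_\nu$ contains the origin and the point $v^+=8w^+/\ip{b_\nu}{w^+}$, and by~\eqref{eq:above},
\[
\ip{b_\mu}{v^+}\ge\ip z{v^+}/2\ge\ip y{v^+}/8=1/\eta.
\]
On the other hand, $\Delta_\mu$ lies in the slab $0\le\ip{b_\mu}\cdot\le1$. The width of this slab is thus at most $\eta$ times the width $\omega$ of $8\Delta_\nu$ in the same direction.

Let $s$ be the largest volume of a cross-section of $8\Delta_\nu$ parallel to the slab. The part of $8\Delta_\nu$ in the slab has volume at most $s\eta\omega$. The two pyramids that join the largest cross-section to the extreme points on either side show that $\vol(8\Delta_\nu)\ge s\omega/D$. Hence $\vol\Delta_\mu\le D\eta\,8^D\vol\Delta_\nu$, which is~\eqref{eq:volume}.

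By~\eqref{eq:range}, the volumes for two labels with the same set $W_\nu$ differ by a factor of at most $(2D^2\Phi^2)^D$. Since $\Phi\ge2$, inequality~\eqref{eq:volume} allows only $O(1/\delta)$ consecutive arcs along which this set stays the same.
\end{proof}

We have a hierarchy of constant height and width $O(\Phi^{D\delta})$, with $O(N\log^D\Phi)$ nodes. Each node takes $O(\Phi^{c_d\delta})$ space and is built in $O(N\Phi^{c_d\delta})$ time. Taking $\delta$ small, and using Lemma~\ref{lem:hierarchy} and~\eqref{eq:integer}, we arrive at the first main result.

\begin{theorem}\label{thm:spread}
For every $\eps>0$, a polyhedron in $\R^d$ with $N$ flags and spread $\Phi$ can be preprocessed in $O(N^2\Phi^\eps)$ time into a structure of size $O(N\Phi^\eps)$. A query on independently preprocessed polyhedra $P_1,\dots,P_k$ with spreads $\Phi_1,\dots,\Phi_k$ is then answered in $O(\sum_i\log\Phi_i)$ time.

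In particular, suppose that the spread of each polyhedron $P$ is bounded by a fixed polynomial in $|P|$, as it is when the vertices have polynomially bounded integer coordinates. Then $O(N^{1+\eps})$ space suffices for query time $O(\sum_i\log|P_i|)$.
\end{theorem}

The rounding only decides which facets the algorithm looks at. The answers are exact, and the maps in a query need not have bounded precision.

\section{Detecting intersections for arbitrary coordinates}\label{sec:real}

We now drop the assumption on the spread. Translate $P$ so that the origin is in its interior, write constraints as $w=(w_0,\dots,w_d)$, and let
\[
K=\{w\in\cone W:w_0=1\}.
\]
A vector satisfies $W$ if and only if it satisfies every member of $K$. Up to a reflection, $K$ is the polar of $P$. It therefore has $N$ flags, and its barycentric subdivision covers it with $N$ simplices.

Parallel slices of a polyhedron were used for intersection detection in~\cite{CD,DK83}, at a quadratic cost. We distribute the simplices among the slices in the manner of a segment tree, as in Preparata's method for point location~\cite{Prep}. The following observation lets us discard the simplices that cross a whole slab.

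\begin{lemma}\label{lem:slab}
If a convex polytope $\Pi$ has no vertex in the interior of a closed slab, then its part in the slab is the convex hull of its intersections with the two bounding hyperplanes.
\end{lemma}
\begin{proof}
A vertex of that part lying on neither hyperplane would be a vertex of $\Pi$.
\end{proof}

\subsection*{Slice trees}

The \emph{slice tree} has depth $d$. A node $\nu$ at depth $j$ has a flat $A_\nu$, given by $w_0=1$ and by fixed values of $w_1,\dots,w_j$. Its \emph{slice} is $S_\nu=K\cap A_\nu$, which will be nonempty. The node also has a collection of \emph{pieces}, each the intersection of $A_\nu$ with a different simplex of the subdivision, and a set of at most $2j$ other nodes, its \emph{helpers}.

We maintain the \emph{covering invariant}: every point of $S_\nu$ lies in a piece of $\nu$, or in the convex hull of the slices of the helpers of $\nu$. The root has all $N$ simplices as pieces and no helpers.

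Let $\nu$ have depth $j<d$. Collect the values of $w_{j+1}$ at the vertices of its pieces, together with the minimum and the maximum of $w_{j+1}$ on $S_\nu$. Call these values $s_0<\dots<s_m$. The node has children $\nu_0,\dots,\nu_m$, where $\nu_i$ fixes $w_{j+1}=s_i$.

A piece has $O(1)$ vertices, so $m=O(N)$. Fix an integer $t\ge1$ and choose an integer $r\ge2$, with $r=O(N^{1/t})$, such that $r^t>m$ at all nodes. We give each child a \emph{level}. The children $\nu_0$ and $\nu_m$ have level $0$. They inherit the helpers of $\nu$ and receive all its pieces.

For $0<i<m$, let $r^q$ be the largest power of $r$ that divides $i$. The child $\nu_i$ has level $t-q\ge1$. Put
\[
i^-=r^{q+1}\lfloor i/r^{q+1}\rfloor,\qquad i^+=\min\{m,\ i^-+r^{q+1}\}.
\]
Then $i^-<i<i^+$, and both $\nu_{i^-}$ and $\nu_{i^+}$ have a smaller level than $\nu_i$. The helpers of $\nu_i$ are these two siblings and the helpers of $\nu$. The child receives only those pieces of $\nu$ that have a vertex with $s_{i^-}<w_{j+1}<s_{i^+}$.

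Every child intersects the pieces that it receives with its own flat and drops the empty ones. If a point of $S_{\nu_i}$ lies in a piece of $\nu$ that was not passed on, then it lies in $\conv(S_{\nu_{i^-}}\cup S_{\nu_{i^+}})$ by Lemma~\ref{lem:slab}. So the covering invariant holds at every child.

\begin{lemma}\label{lem:size}
The slice tree has $O(N^{1+d/t})$ nodes and can be built in $O(N^{2+d/t})$ time.
\end{lemma}
\begin{proof}
Let the \emph{load} of a node be its number of pieces plus one. Fix a vertex of a piece of $\nu$ and a level other than $0$. The children $\nu_i$ of that level for which this vertex has $s_{i^-}<w_{j+1}<s_{i^+}$ all share the same index $i^-$, so there are fewer than $r$ of them. Each piece is thus passed to $O(tr)$ children. The number of children is at most proportional to the load of $\nu$.

It follows that the total load grows by a factor $O(tr)$ from one depth to the next, and is $O(Nr^d)=O(N^{1+d/t})$ over the whole tree. At each node, the extreme values of $w_{j+1}$ on $S_\nu$ are found in $O(N)$ time by scanning the subdivision. Sorting and distributing the pieces takes $O(\log N)$ time per unit of total load.
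\end{proof}

After the construction we discard the pieces. A node keeps its flat, its helpers, and an array of its children. We also store a bounding box of $K$.

The \emph{rank} of a node is the sequence of levels on the path from the root to it, padded to length $d$ with entries $t+1$. We compare ranks lexicographically. There are at most $(t+2)^d$ ranks, a constant number.

\begin{lemma}\label{lem:rank}
The children and the helpers of a node have smaller ranks than the node.
\end{lemma}
\begin{proof}
A child replaces the first padding entry by a level, which is at most $t$. A helper is a sibling of the node or of one of its ancestors, and has a smaller level than that node or ancestor. The two ranks agree before the position of this level.
\end{proof}

\subsection*{Preliminaries of the algorithm}

The recursion will add slices to programs that are known only implicitly. An \emph{oracle} for a program takes some additional linear inequalities and solves the program with these added.

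Let $S$ be a convex polytope of constraints. Suppose that we are given the objective of a program, an oracle for it, and a placement. We say that $S$ is \emph{solvable} if we can then solve the program with all constraints of $S$ added, using $\log^{O(1)}N$ time and oracle calls, with $O(1)$ inequalities in each call. The constants may depend on the dimension of the program and on the length of its objective. When several polyhedra are involved, $N$ denotes their largest number of flags.

\begin{lemma}\label{lem:closure}
Let $S_1,\dots,S_p$ be a constant number of solvable sets, each contained in the hyperplane $w_0=1$.
\begin{enumerate}
\item[(1)] They can be added to a program simultaneously, each under its own placement, within bounds of the same form.
\item[(2)] For any flat $A$ in that hyperplane, $A\cap\conv(S_1\cup\dots\cup S_p)$ is solvable.
\item[(3)] If $\emptyset\ne S_1\subseteq K$, then $\min_{w\in S_1}\ip yw$ can be computed in $\log^{O(1)}N$ time for any $y$.
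\end{enumerate}
The new constants depend only on $d$, $p$ and the constants for $S_1,\dots,S_p$.
\end{lemma}
\begin{proof}
(1) We construct an oracle for the program with $S_p$ added. Given additional inequalities, it runs the algorithm for $S_p$ and appends these inequalities to each call of the original oracle. We use the new oracle to add $S_1,\dots,S_{p-1}$ by induction. The numbers of calls multiply, and the numbers of inequalities per call add up.

(2) Let $S=\conv(S_1\cup\dots\cup S_p)$, and let $E$ be the orthogonal complement of $\lin A$. Since $S$ and $A$ lie in $w_0=1$, the cone generated by $A\cap S$ is $\lin A\cap\cone S$. By Farkas' lemma, the dual of an intersection of polyhedral cones is the sum of their duals. Therefore $y$ satisfies $A\cap S$ if and only if $y+\xi$ satisfies $S_1,\dots,S_p$ for some $\xi\in E$.

Let $\Omega$ be the feasible set of the given program and $\pi$ the placement. Form a program in the variables $(x,\xi)$ with feasible set $\Omega\times E$, appending $\|\xi\|^2$ to the value of $x$. By (1), we can add $S_1,\dots,S_p$ to it under the placement $\pi(x)+\xi$. The result is feasible exactly when the desired program is, and the $x$-part of its optimum is the desired optimum.

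It remains to supply an oracle for the new program. Given $O(1)$ inequalities in $(x,\xi)$, eliminate $\xi$ by the Fourier--Motzkin method. Pass the resulting $O(1)$ inequalities to the original oracle to obtain $x$, and then find the shortest $\xi$ feasible for this $x$ in constant time.

(3) Use the bounding box to find a number $M\ge\max_{w\in K}\ip yw$. Take the program that minimizes $x^2$ over $x\in\R$, whose oracle runs in constant time. Add $S_1$ under the placement $x\mapsto y+(x-M)(1,0,\dots,0)$. The optimum is $M-\min_{w\in S_1}\ip yw$.
\end{proof}

\subsection*{The algorithm}

We describe how to add a slice $S_\nu$ to a program under a placement $\pi$. At depth $d$ the slice is a single constraint, and one oracle call suffices. Let $\nu$ have depth $j<d$, and assume that the slices of its children and helpers are solvable.

We perform a binary search on the children, keeping indices $\ell\le h$, initially $0$ and $m$. Each step solves a relaxation of the desired program. If a relaxation is infeasible, we stop and report infeasibility. Otherwise we \emph{record} its optimum. The \emph{search invariant} states that every member of $S_\nu$ violated by all the recorded points has $s_\ell\le w_{j+1}\le s_h$.

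While $h-\ell>2$, let $i=\lfloor(\ell+h)/2\rfloor$. Solve the given program with only $S_{\nu_i}$ added, and record the optimum $x$. The function
\[
\psi(s)=\min\{\ip{\pi(x)}w:w\in S_\nu,\ w_{j+1}=s\}
\]
is finite and convex on $[s_0,s_m]$, and $\psi(s_i)\ge0$. Compute $\psi(s_i)$ and $\psi(s_{i+1})$ by Lemma~\ref{lem:closure}(3).

\medskip
\textbf{Case 1.} If $\psi(s_{i+1})\ge\psi(s_i)$, then $\psi\ge0$ on $[s_{i+1},s_m]$ by convexity. Set $h=i+1$.

\textbf{Case 2.} If $\psi(s_{i+1})<\psi(s_i)$, then $\psi\ge0$ on $[s_0,s_i]$ by convexity. Set $\ell=i$.
\medskip

In both cases $x$ satisfies every member of $S_\nu$ in the discarded range, so the search invariant is preserved. The difference $h-\ell$ becomes at most $(h-\ell)/2+1$. Hence the loop ends after $O(\log N)$ steps.

At that point, let $S'$ be the intersection of $A_\nu$ with the convex hull of the slices of $\nu_\ell,\dots,\nu_h$ and of the helpers of $\nu$. These are at most $2d+3$ slices, so $S'$ is solvable by Lemma~\ref{lem:closure}(2). Since $K$ is convex, $S'\subseteq S_\nu$. Solve the given program with $S'$ added and record the optimum. Finally, return the recorded point of largest value.

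\subsection*{Analysis of the algorithm}

\begin{lemma}\label{lem:solvable}
All slices of the tree are solvable, with common constants that do not depend on $P$.
\end{lemma}
\begin{proof}
We first prove that the algorithm is correct. Every set that it adds is contained in $S_\nu$, so a report of infeasibility is correct. Otherwise, let $x_1,\dots,x_T$ be the recorded points.

Let $w\in S_\nu$ with $s_\ell\le w_{j+1}\le s_h$, for the final values of $\ell$ and $h$. We claim that $w\in S'$. This is clear if $w_{j+1}$ is one of the values $s_i$, or if $w$ is in the convex hull of the slices of the helpers. In the remaining case, the covering invariant puts $w$ in a piece of $\nu$, and $s_i<w_{j+1}<s_{i+1}$ for some $\ell\le i<h$. No piece has a vertex strictly between two consecutive values. So Lemma~\ref{lem:slab} gives $w\in\conv(S_{\nu_i}\cup S_{\nu_{i+1}})$, and the claim holds.

The last recorded point satisfies $S'$. Together with the search invariant, this shows that no member of $S_\nu$ is violated by all the recorded points:
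\[
\min_{w\in S_\nu}\ \max_{1\le\tau\le T}\ip{\pi(x_\tau)}w\ge0.
\]
The set $S_\nu$ is compact and convex, and $\pi$ is affine. By the minimax theorem, some convex combination of $x_1,\dots,x_T$ satisfies all of $S_\nu$. This combination also lies in the feasible set of the given program, since each $x_\tau$ does. By Lemma~\ref{lem:best}, the algorithm returns the optimum.

For the bounds we use induction on the rank, for all dimensions of the program and all lengths of the objective at once. The algorithm makes $O(\log N)$ calls to the algorithms of the children. It also applies Lemma~\ref{lem:closure}(2) once, to at most $2d+3$ children and helpers. All these nodes have smaller ranks by Lemma~\ref{lem:rank}. Thus common constants for the smaller ranks give common constants for the current rank. The induction has at most $(t+2)^d$ steps, independently of $P$.
\end{proof}

The slice of the root is $K$. To answer a query, start from the program with the objective of the query and no inequalities, whose oracle runs in constant time. Add the root slices of the $k$ polyhedra by Lemma~\ref{lem:closure}(1). Choosing $t\ge d/\eps$ in Lemma~\ref{lem:size} gives the second main result.

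\begin{theorem}\label{thm:real}
For every $\eps>0$, any polyhedron in $\R^d$ with $N$ flags can be preprocessed in $O(N^{2+\eps})$ time into a structure of size $O(N^{1+\eps})$. A query on $k$ independently preprocessed polyhedra with $n$ faces in total is then answered in $O(\log^c n)$ time, where $c$ depends only on $d$, $k$ and $\eps$.
\end{theorem}

The exponent $c$ given by this proof grows very quickly with $d$ and $1/\eps$. We leave open whether one can take $c=1$, as Theorem~\ref{thm:spread} allows for polyhedra of polynomial spread.

\end{document}
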